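# The exact error of Gaussian approximation to a posterior, and the n^{2/3} threshold in logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Gaunt, Reinert and Swan gave upper bounds on the total variation and Wasserstein distances between an arbitrarily standardised posterior and the standard normal law. We replace these bounds by two-sided formulas with dimension-free errors. The formulas hold whenever the Hessian of the log-posterior is nearly constant, in operator norm, on the bulk of the posterior. We also give a criterion for a Gaussian to be asymptotically the best among all Gaussians. In logistic regression with Gaussian design, Gaussian approximation in total variation was known for $d=o(n^{1/2})$. We prove that it is possible if and only if $d=o(n^{2/3})$, and we find the limiting error at the threshold.

## 1. Introduction

Let $\theta\in\mathbb R^d$ have posterior law $\Pi\propto e^{-V}$. Fix a centre $\theta_0$ and a positive definite matrix $K$. Let $\mu$ be the law of $K(\theta-\theta_0)$, and let $\gamma=N(0,I_d)$. Then
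$$\mu\propto e^{-R}\gamma,\qquad R(x)=V(\theta_0+K^{-1}x)-|x|^2/2 .$$
Fischer, Gaunt, Reinert and Swan [1] ask when $\mu$ is close to $\gamma$. For exponential families, their main theorem bounds the total variation distance TV and the Wasserstein distance $W_1$ from above by entrywise sums of derivatives of $V$. The $W_1$ bound carries an extra factor $\sqrt d$.

**Best previous results.** Here $n$ is the sample size, and rates are stated up to model-dependent factors.

- The Laplace approximation has TV error $O(d/\sqrt n)$, by Kasprzak, Giordano and Broderick [2], who also treat $W_1$, and by Katsevich [3]. Katsevich and Spokoiny [4] replace $d$ by an effective dimension.
- Katsevich [5] finds the leading term of this error, with remainder $O(d^2/n)$. She shows that the Laplace approximation needs $d^2\ll n$ in general, and she derives a correction to its mean.
- Katsevich and Rigollet [6] obtain the TV rate $d/\sqrt n$ for Gaussian variational inference.
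- Certain *non-Gaussian* approximations have smaller errors: $d^{L+1}/n^L$ for any fixed $L$ in Katsevich and Katsevich [7], and $d^{3/2}/n$ up to logarithms in Peiretti and Kasprzak [8].
- Dehaene [9] proposed half the variance of the log-density ratio as a proxy for the Kullback–Leibler divergence. Pitt [10] proves that the log-density ratio to the Laplace approximation is asymptotically normal, under conditions on its cubic Taylor term and remainder. With bounded variance and uniform integrability, this determines the limiting TV error of the Laplace approximation for $d\asymp\sqrt n$. He also shows that, under design conditions, the linear Hermite component dominates in regression models.

**What is new.**

1. Theorems 1 and 2 give non-asymptotic, two-sided formulas for TV, $W_2$ and $W_1$. They allow arbitrary centring and scaling and use only two derivatives. They need neither a bound on the variance of $R$ nor an exponential family.
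2. Theorem 3 gives a lower bound against all Gaussian approximations, with the sharp constant.
3. Theorem 4 shows that in logistic regression the threshold for Gaussianity of the posterior is $n^{2/3}$, whereas that of the Laplace approximation is $n^{1/2}$.
4. Theorem 5 treats the multinomial example of [1]. It improves the bounds there by factors $\sqrt k$ (TV) and $k$ (Wasserstein), and gives the exact constants.

## 2. Results

Throughout, $Z\sim\gamma$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_p$ for $L^p$ norms. Constants $c,C>0$ are absolute unless stated otherwise. Put
$$\Psi(s)=2\Phi(s/2)-1=\mathrm{TV}\big(N(0,1),N(s,1)\big)\asymp\min(1,s).$$
For $F\in L^2(\gamma)$, let $F_k$ be its Hermite component of degree $k$. Define the seminorms
$$\sigma(F)^2=\sum_{k\ge1}\|F_k\|_2^2=\operatorname{Var}_\gamma F,\qquad w(F)^2=\sum_{k\ge1}\frac{\|F_k\|_2^2}{k},\qquad \beta(F)^2=\|F_1\|_2^2+\|F_2\|_2^2 .$$

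### 2.1 General formulas

**Theorem 1.** Let $\mu\propto e^{-R}\gamma$, where $\nabla R$ is $\delta$-Lipschitz on $\mathbb R^d$ and $0<\delta\le1/4$. Put $\sigma=\sigma(R)$ and $w=w(R)$. The distances between $\mu$ and $\gamma$ satisfy:

(a) $|\mathrm{TV}-\Psi(\sigma)|\le2\delta$, $\ \mathrm{TV}\le\sigma$, and $W_2\le2\sigma$;

(b) $|W_2^2-w^2|\le C\delta\sigma^2$;

(c) $0\le W_2-W_1\le C\delta\big(\sigma+\sqrt{\log(1/\delta)}\big)$.

The order $\delta$ in (a) cannot be improved. For $d=1$ and $R=\delta x^2/2$, we have $\mathrm{TV}\sim\delta/\sqrt{2\pi e}$ while $\Psi(\sigma)\sim\delta/\sqrt{4\pi}$.

For posteriors we need a local version. Let $r_0\geq 2$ be a sufficiently large absolute constant.

**Hypothesis H($\delta,r$)**, for $0<\delta\le1/8$ and $r\ge r_0$. There is a convex set $A$ with $\mu(A),\gamma(A)\ge1/2$ such that $R$ is $C^2$ and $\|\nabla^2R\|\le\delta$ on $U=\{x:\operatorname{dist}(x,A)<r\}$.

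This is a local Hessian condition of the type used in [4]. Nothing is assumed about $R$ outside $U$. Let $\mu_U$ be $\mu$ conditioned on $U$, and put $R^U=(R-E_\gamma[R\mid U])\mathbf 1_U$.

**Theorem 2.** Assume H($\delta,r$). Put $\sigma=\sigma(R^U)$, $w=w(R^U)$ and $\varepsilon=e^{-cr^2}$. Then
$$|\mathrm{TV}(\mu,\gamma)-\Psi(\sigma)|\le4\delta+\mu(U^c)+C\varepsilon .$$
Moreover, the distances between $\mu_U$ and $\gamma$ satisfy
$$\mathrm{TV}+W_2\le C(\sigma+\varepsilon),\qquad |W_2-w|\le C\big(\sqrt\delta\,\sigma+\varepsilon\sigma+\varepsilon\big),$$
$$0\le W_2-W_1\le C\big(\delta\sigma+\delta\sqrt{\log(1/\delta)}+\varepsilon\big).$$
Finally, for every polynomial $F$ of degree at most three,
$$\sigma(R^U-F)\le\|(\nabla R-\nabla F)\mathbf 1_U\|_{L^2(\gamma)}+C\varepsilon\,\sigma(F).\tag{1}$$

To pass from $\mu_U$ to $\mu$, resample any point that falls outside $U$. This coupling gives
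$$\mathrm{TV}(\mu,\mu_U)\le\mu(U^c),\qquad W_2(\mu,\mu_U)\le3\big(\mu(U^c)\,E_\mu|x|^4\big)^{1/4}.\tag{2}$$

Inequality (1) makes the formulas explicit. Let $F=g\cdot x+\frac12x^{\mathsf T}Mx+\frac16T[x,x,x]$ with $M,T$ symmetric, and put $t_i=\sum_jT_{ijj}$. Then
$$\sigma(F)^2=\Big|g+\frac t2\Big|^2+\frac{\|M\|_F^2}2+\frac{\|T\|_F^2}6,\qquad w(F)^2=\Big|g+\frac t2\Big|^2+\frac{\|M\|_F^2}4+\frac{\|T\|_F^2}{18}.\tag{3}$$
When $F$ is the Taylor polynomial of $R$, these three terms replace the terms $\mathfrak D_1,\mathfrak D_2,\mathfrak D_3$ of [1]. The centring error $g$ can cancel the trace $t$ of the third derivative. This cancellation is what takes us past $d^2\ll n$.

The Poincaré inequality gives $\sigma\le\|\nabla R\,\mathbf 1_U\|_2$. At the Laplace standardisation this is at most $Cd\sup_U\|\nabla^3R\|$, so Theorem 2 contains the known rate $d/\sqrt n$. The two-sided TV formula is informative when $\delta\ll\min(1,\sigma)$, which is typically a feature of growing dimension.

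**Theorem 3 (the best Gaussian).** Consider a sequence of measures satisfying H($\delta,r$), in arbitrary dimensions, and put $\beta=\beta(R^U)$. Suppose that
$$\delta\to0,\qquad \beta+\delta=o(\sigma),\qquad \varepsilon+\mu(U^c)=o(\min(1,\sigma)).$$
Then
$$\inf_{G\text{ Gaussian}}\mathrm{TV}(\mu,G)\sim\mathrm{TV}(\mu,\gamma)\sim\Psi(\sigma).$$

### 2.2 Logistic regression

Let $b(t)=\log(1+e^t)$. The pairs $(x_i,y_i)$, $i\le n$, are independent, with $x_i\sim N(0,I_d)$ and $y_i\mid x_i\sim\mathrm{Bernoulli}(b'(x_i\cdot\theta^*))$. Here $\theta^*=\kappa e$, where $e$ is a unit vector and $\kappa>0$ is fixed. The prior is flat or Gaussian, so that for a fixed $\lambda\ge0$,
$$V(\theta)=\sum_i\{b(x_i\cdot\theta)-y_i\,x_i\cdot\theta\}+\lambda|\theta|^2/2 .$$
Let $\hat\theta$ be the mode and $H=\nabla^2V(\hat\theta)$. We compare three Gaussians:

- the Laplace approximation $G_{\rm L}=N(\hat\theta,H^{-1})$;
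- its translate $G_{\rm S}=N(\theta_1,H^{-1})$, centred at the corrected mean of [5],
$$\theta_1=\hat\theta-\tfrac12H^{-1}\sum_ib'''(x_i\cdot\hat\theta)\,(x_i^{\mathsf T}H^{-1}x_i)\,x_i;$$
- the variational approximation $G_{\rm V}$, which minimises $\mathrm{KL}(G\|\Pi)$ over Gaussians $G$.

Write $W_p^*(\Pi,G)$ for the Wasserstein distance in the coordinates in which $G$ is standard. With $\xi\sim N(0,1)$, put
$$\alpha=Eb''(\kappa\xi),\quad \alpha'=E[\xi^2b''(\kappa\xi)],\quad c_1=\frac{|E[\xi b'''(\kappa\xi)]|}{2\alpha\sqrt{\alpha'}},\quad c_3=\Big(\frac{E[b'''(\kappa\xi)^2]}{6\alpha^3}\Big)^{1/2}.$$
Both $c_1$ and $c_3$ are positive, because $tb'''(t)<0$ for $t\ne0$.

**Theorem 4.** Let $(\log n)^2\le d=o(n)$, and let $\sim$ mean that the ratio tends to 1 in probability.

(a) $\mathrm{TV}(\Pi,G_{\rm L})\sim\Psi(c_1d/\sqrt n)$, and $W_p^*(\Pi,G_{\rm L})\sim c_1d/\sqrt n$ for $p=1,2$.

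(b) For $G=G_{\rm S}$ and for $G=G_{\rm V}$,
$$\mathrm{TV}(\Pi,G)+W_2^*(\Pi,G)=O_P\big(d^{3/2}/n+\sqrt{d/n}\big).$$

(c) If $d^2/n\to\infty$, then
$$\inf_{G\text{ Gaussian}}\mathrm{TV}(\Pi,G)\sim\mathrm{TV}(\Pi,G_{\rm V})\sim\Psi\Big(c_3\frac{d^{3/2}}n\Big),\qquad W_2^*(\Pi,G_{\rm V})\sim\frac{c_3}{\sqrt3}\,\frac{d^{3/2}}n .$$

In particular, the TV distance from $\Pi$ to the set of all Gaussians tends to 0 in probability if and only if $d=o(n^{2/3})$. It tends to 1 if $d/n^{2/3}\to\infty$.

Thus for $n^{1/2}\ll d\ll n^{2/3}$ the Laplace approximation is asymptotically singular to the posterior, while an explicit translate of it is asymptotically exact.

### 2.3 Multinomial data

Let the posterior of the cell probabilities be Dirichlet$(\pi_1,\dots,\pi_k)$ with $k\ge3$. Let $\mu$ be the law of the vector of log-odds, standardised by its mode and the Hessian there, as in [1]. Put $N=\sum\pi_j$, $\pi_*=\min\pi_j$ and $S=\sum1/\pi_j\le k/\pi_*$. The bounds of [1] are $\mathrm{TV}\le Ck/\sqrt{\pi_*}$ and $W_1\le Ck^{3/2}/\sqrt{\pi_*}$. Define
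$$\sigma_0^2=\tfrac14\Big(S-\frac{k^2}N\Big)+\tfrac16\Big(S-\frac{3k-2}N\Big),\qquad w_0^2=\tfrac14\Big(S-\frac{k^2}N\Big)+\tfrac1{18}\Big(S-\frac{3k-2}N\Big).$$

**Theorem 5.** If $\pi_*\ge C\log k$, then the distances between $\mu$ and $\gamma$ satisfy
$$\mathrm{TV}+W_2\le C\sqrt S,\qquad |\mathrm{TV}-\Psi(\sigma_0)|\le C\sqrt{\log(k\pi_*)/\pi_*}.$$
If $\pi_*\asymp N/k$ and $(\log N)^2\ll k\ll N/\log N$, then $W_1\sim W_2\sim w_0\asymp k/\sqrt N$. If in addition all $\pi_j$ are equal, then $\inf_G\mathrm{TV}(\mu,G)\sim\Psi(k/\sqrt{6N})$.

In this last case no Gaussian gets past $k^2\ll N$. The threshold therefore depends on the model.

## 3. Standard facts

Hessian bounds for $C^{1,1}$ functions are meant almost everywhere.

**(F1)** (See [11].) Let $\nu\propto e^{-W}$ have convex support, with $\nabla^2W\succeq aI$ and $a>0$. Then:

- $\operatorname{Var}_\nu h\le a^{-1}E_\nu|\nabla h|^2$ (Poincaré);
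- $\nu(|h-E_\nu h|>t)\le2e^{-at^2/2}$ for 1-Lipschitz $h$;
- $W_2^2(\nu',\nu)\le(2/a)\mathrm{KL}(\nu'\|\nu)$ (Talagrand);
- the $r$-neighbourhood of a set $A$ has measure at least $\Phi(\Phi^{-1}(\nu(A))+r\sqrt a)$ (Bakry–Ledoux).

If also $\nabla^2W\preceq a'I$ on all of $\mathbb R^d$, then $\operatorname{Cov}\nu\succeq I/a'$ (Cramér–Rao).

**(F2)** (Caffarelli [12].) If $\nabla^2W_0\preceq a'I$ and $\nabla^2W\succeq aI$ on $\mathbb R^d$, the optimal quadratic transport map from the density $e^{-W_0}$ to the density $e^{-W}$ is $\sqrt{a'/a}$-Lipschitz.

**(F3)** (Wells; see [13].) A function $f$ and a vector field $G$ on a subset of $\mathbb R^d$ extend to a function and its gradient on $\mathbb R^d$, with $M$-Lipschitz gradient, provided that for all $x,y$ in the subset,
$$f(y)-f(x)-\tfrac12(G(x)+G(y))\cdot(y-x)\le\tfrac M4|x-y|^2-\tfrac1{4M}|G(x)-G(y)|^2 .$$

**(F4)** (See [14].) If $\mathrm{TV}(N(m,\Sigma),\gamma)\le c$, then $|m|+\|\Sigma-I\|_F\le C\,\mathrm{TV}(N(m,\Sigma),\gamma)$.

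**(F5)** We have $\|F_k\|_2^2=\|E_\gamma\nabla^kF\|_F^2/k!$ and $E_\gamma\|\nabla^jF\|_F^2=\sum_{k\ge j}\frac{k!}{(k-j)!}\|F_k\|_2^2$. Polynomials of degree at most three satisfy $\|F\|_4\le C\|F\|_2$.

## 4. Proof of Theorem 1

We use Föllmer's drift (see Lehec [15]), and bound its derivative as Mikulincer and Shenfeld do [16]. The main point is that the *length* of the drift is almost deterministic, although its direction need not be. This is related to Chatterjee's second-order Poincaré inequalities [17] and to the martingale embeddings of Eldan, Mikulincer and Zhai [18].

### The drift

Let $f=d\mu/d\gamma$, $P_sf(x)=Ef(x+\sqrt sZ)$, and $u_t=\nabla\log P_{1-t}f$. With $s=1-t$, differentiation gives
$$\nabla u_t(x)=s^{-2}\operatorname{Cov}\nu-s^{-1}I,\qquad \nu(dy)\propto e^{-R(y)-|y-x|^2/(2s)}dy.$$
By (F1),
$$-\frac{\delta}{1+s\delta}I\preceq\nabla u_t\preceq\frac\delta{1-s\delta}I.\tag{4}$$
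So $u_t$ is $L$-Lipschitz, where $L=\delta/(1-\delta)$. Put $\ell=L/\sqrt2$. Then $\ell\le0.943\,\delta\le0.236$.

Let $X$ be the coordinate process on $C([0,1],\mathbb R^d)$, let $\mathbb P$ be Wiener measure, and let $\mathbb Q=f(X_1)\mathbb P$. Then $\mathrm{TV}(\mathbb Q,\mathbb P)=\mathrm{TV}(\mu,\gamma)$. Itô's formula for $\log P_{1-t}f(X_t)$ gives
$$\log f(X_1)=\int_0^1u_t(X_t)\cdot dX_t-\tfrac12\Gamma,\qquad\Gamma=\int_0^1|u_t(X_t)|^2dt.\tag{5}$$
Under $\mathbb Q$ we have $X_1\sim\mu$, and $B_t=X_t-\int_0^tu_v(X_v)\,dv$ is a Brownian motion by Girsanov's theorem. The drift has linear growth, so all moments below are finite.

Put $s_0^2=E_{\mathbb P}\Gamma$ and $s_1^2=E_{\mathbb Q}\Gamma$. By (5), $s_1^2=2\,\mathrm{KL}(\mu\|\gamma)$. By Cauchy–Schwarz,
$$E_{\mathbb Q}|X_t-B_t|^2\le ts_1^2.\tag{6}$$

Under $\mathbb Q$, the law of $X_t$ has density $P_{1-t}f$ with respect to $N(0,tI)$. By (4) and (F1), its Poincaré constant is at most $t(1-s\delta)/(1-\delta)$. Using (4) again,
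$$\operatorname{Var}_{\mathbb Q}|u_t(X_t)|\le tL^2.\tag{7}$$

### Part (a)

Let $a_t=E_{\mathbb Q}|u_t(X_t)|$ and $a^2=\int_0^1a_t^2dt$. By (7), $0\le s_1^2-a^2\le\ell^2$. Let $e_t$ be the unit vector in the direction of $u_t(X_t)$, or a fixed unit vector when the drift vanishes. Define
$$\mathbb Q'=\exp\Big(\int_0^1a_t\,e_t\cdot dX_t-\frac{a^2}2\Big)\,\mathbb P .$$
Under $\mathbb P$, the process $\int_0^te_v\cdot dX_v$ is a real Brownian motion by Lévy's characterisation. Since $a_t$ is deterministic, the stochastic integral in the exponent is exactly $N(0,a^2)$. Hence $\mathbb Q'$ is a probability measure and $\mathrm{TV}(\mathbb Q',\mathbb P)=\Psi(a)$. Moreover,
$$\mathrm{KL}(\mathbb Q\|\mathbb Q')=\tfrac12E_{\mathbb Q}\int_0^1|u_t(X_t)-a_te_t|^2dt=\tfrac12(s_1^2-a^2)\le\ell^2/2 .$$
Pinsker's inequality and $\Psi'\le0.4$ now give
$$|\mathrm{TV}(\mu,\gamma)-\Psi(s_1)|\le0.9\,\ell.\tag{8}$$

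It remains to compare $s_1$ with $\sigma$. Since $s_0^2=\int E_{\mathbb Q}|u_t(B_t)|^2dt$, the Lipschitz bound and (6) give $|s_0-s_1|\le\ell s_1$. The Poincaré inequality gives
$$\operatorname{sd}_{\mathbb P}\Gamma\le\int_0^12L\sqrt t\,\|u_t(X_t)\|_{L^2(\mathbb P)}\,dt\le2\ell s_0.\tag{9}$$
Under $\mathbb P$, the left side of (5) has standard deviation $\sigma$, and the stochastic integral has standard deviation $s_0$. Thus $|\sigma-s_0|\le\ell s_0$, and
$$(1-\ell)^2s_1\le\sigma\le(1+\ell)^2s_1 .$$
Since $x\Psi'(x)\le1/2$, we obtain $|\Psi(\sigma)-\Psi(s_1)|\le-\log(1-\ell)\le1.2\,\ell$. With (8), the total error is at most $2.1\,\ell\le2\delta$.

We also have $s_1\le2\sigma$. So Pinsker's inequality gives $\mathrm{TV}\le\sigma$, and (6) gives $W_2\le2\sigma$. This proves (a).

For later use, note that under $\mathbb Q$ we have $\log f(X_1)=\int u_t(X_t)\cdot dB_t+\Gamma/2$. As in (9), $\operatorname{sd}_{\mathbb Q}\Gamma\le C\ell s_1$. Therefore
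$$E_\mu\log f\ge\sigma^2/5,\qquad\operatorname{Var}_\mu\log f\le C\sigma^2.\tag{10}$$

### Part (b)

Let $h$ have a $2\delta$-Lipschitz gradient, and put $g_t=\nabla P_{1-t}h$. Then $g_t$ is $2\delta$-Lipschitz, and $h(X_1)-E_\gamma h=\int g_t(X_t)\cdot dX_t$. Consequently $\int E_{\mathbb Q}|g_t(B_t)|^2dt=\sigma(h)^2$, and
$$E_\mu h-E_\gamma h=\int_0^1E_{\mathbb Q}[g_t(X_t)\cdot u_t(X_t)]\,dt,$$
$$\operatorname{Cov}_{\mathbb P}\Big(h(X_1),\int_0^1 u_t(X_t)\cdot dX_t\Big)=\int_0^1E_{\mathbb Q}[g_t(B_t)\cdot u_t(B_t)]\,dt .$$
The two integrands differ by
$$(g_t(X_t)-g_t(B_t))\cdot u_t(X_t)+g_t(B_t)\cdot(u_t(X_t)-u_t(B_t)).$$
By (6), the two right sides therefore differ by at most $C\delta\sigma(\sigma+\sigma(h))$. Using (5) and (9), we get
$$|E_\mu h-E_\gamma h+\operatorname{Cov}_\gamma(h,R)|\le C\delta\sigma\,(\sigma+\sigma(h)).\tag{11}$$

Let $\phi=-\sum_{k\ge1}R_k/k$. Then $\|\nabla\phi\|_2=w$ and $-\operatorname{Cov}_\gamma(h,R)=E_\gamma\nabla h\cdot\nabla\phi$. Mehler's formula gives
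$$\nabla\phi(x)=-\int_0^1E\nabla R\big(vx+\sqrt{1-v^2}Z\big)\,dv,$$
so $\nabla\phi$ is $\delta/2$-Lipschitz.

Let $x+\nabla\psi(x)$ be the optimal map from $\gamma$ to $\mu$, so that $\|\nabla\psi\|_2=W_2$. Applying (F2) to this map and to its inverse gives
$$(1+\delta)^{-1/2}I\preceq I+\nabla^2\psi\preceq(1-\delta)^{-1/2}I .$$
Thus $\nabla\psi$ is $\delta$-Lipschitz. Taylor's formula along the transport gives
$$|E_\mu h-E_\gamma h-E_\gamma\nabla h\cdot\nabla\psi|\le\tfrac12\operatorname{Lip}(\nabla h)\,W_2^2.\tag{12}$$
Take $h=\psi+\phi$, for which $\sigma(h)\le W_2+w\le3\sigma$. Comparing (11) and (12),
$$|W_2^2-w^2|=|E_\gamma\nabla(\psi+\phi)\cdot\nabla(\psi-\phi)|\le C\delta\sigma^2 .$$

### Part (c)

We may assume $W_2\ge\delta$. Let $(Z,Y)$ be a $W_1$-optimal coupling of $\gamma$ and $\mu$, and put $D=|Y-Z|$. By Kantorovich duality, $D=g(Y)-g(Z)$ almost surely for some 1-Lipschitz $g$.

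By (F1), both $D-W_1$ and $(|\nabla\psi(Z)|-E|\nabla\psi(Z)|)/\delta$ are therefore sub-Gaussian with absolute constants. Truncating them at $q=C\sqrt{\log(1/\delta)}$ gives
$$|\nabla\psi(Z)|+\tfrac\delta2D\le W_2+\tfrac\delta2(W_2+3q)+\delta\zeta,\qquad \zeta\ge0,\quad\|\zeta\|_2\le\delta .$$
Also $\|D\|_2\le W_2+C$. Apply (12) with $h=\psi$, and then Taylor's formula along the coupling $(Z,Y)$:
$$\begin{aligned}(1-\tfrac\delta2)W_2^2&\le E[\psi(Y)-\psi(Z)]\le E\big[D\big(|\nabla\psi(Z)|+\tfrac\delta2D\big)\big]\\&\le W_1\big(W_2+\tfrac\delta2(W_2+3q)\big)+\delta^2(W_2+C).\end{aligned}$$
Divide by $W_2$, and use $W_1\le W_2$ and $\delta\le W_2\le2\sigma$. ∎

## 5. Proof of Theorem 2

**Extension.** The set $U$ is convex. For $x,y\in U$ we therefore have
$$R(y)-R(x)-\tfrac12(\nabla R(x)+\nabla R(y))\cdot(y-x)\le\delta|x-y|^2\int_0^1|\tfrac12-t|\,dt=\tfrac\delta4|x-y|^2 ,$$
and $|\nabla R(x)-\nabla R(y)|\le\delta|x-y|$. So (F3) applies with $M=2\delta$. Let $\tilde R$ be the resulting extension of $R|_U$, and let $\tilde\mu\propto e^{-\tilde R}\gamma$. Theorem 1 applies to $\tilde\mu$ with parameter $2\delta$, and $\tilde\mu_U=\mu_U$.

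**The mass of $U$.** We have $\tilde\mu(A)/\tilde\mu(U)=\mu(A)/\mu(U)\ge1/2$. Write $\tilde\mu(A)=\Phi(z)$. By (F1),
$$\Phi(z+r\sqrt3/2)\le\tilde\mu(U)\le2\Phi(z).$$
The ratio $\Phi(z+1)/\Phi(z)$ is decreasing and exceeds 2 at $z=-1$, so $z\ge-1$. Hence $\tilde\mu(U^c)\le Ce^{-cr^2}$. Talagrand's inequality gives $W_2^2(\mu_U,\tilde\mu)\le C\log(1/\tilde\mu(U))$. With a suitable $c$ in the definition of $\varepsilon$, we obtain
$$\mathrm{TV}(\mu_U,\tilde\mu)+W_2(\mu_U,\tilde\mu)\le C\varepsilon.\tag{13}$$
Similarly, $\gamma(U^c)\le e^{-r^2/2}$.

**The seminorms.** If $E_\gamma F=0$, then $E_\gamma F\mathbf 1_U=-E_\gamma F\mathbf 1_{U^c}$, and so
$$\|F^U-F\|_2\le3\|F\mathbf 1_{U^c}\|_2\le C\varepsilon\|F\|_4.\tag{14}$$
Take $F=\tilde R-E_\gamma\tilde R$, for which $F^U=R^U$. Write $F(B_1)=\int g_t(B_t)\cdot dB_t$, where $B$ is a Brownian motion and $g_t=\nabla P_{1-t}F$ is $2\delta$-Lipschitz. Gaussian concentration gives $\|g_t(B_t)\|_4\le\|g_t(B_t)\|_2+C\delta$. By the Burkholder and Minkowski inequalities,
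$$\|F\|_4^2\le C\int_0^1\|g_t(B_t)\|_4^2\,dt\le C(\sigma(\tilde R)^2+\delta^2).$$
Thus $\sigma(R^U-\tilde R)\le C\varepsilon(\sigma(\tilde R)+\delta)$. For $r_0$ large enough, this implies
$$\sigma(R^U-\tilde R)\le C\varepsilon(\sigma+\delta).\tag{15}$$

The seminorms $w(\cdot)$ and $\beta(\cdot)$ are dominated by $\sigma(\cdot)$, so they also change by at most this amount. Since $(1+x)\Psi'(x)$ is bounded, $|\Psi(\sigma)-\Psi(\sigma(\tilde R))|\le C\varepsilon$. The distance estimates now follow from Theorem 1, (13) and (15).

Finally, for a cubic $F$, the Poincaré inequality for $\gamma$ conditioned on $U$ gives $\|R^U-F^U\|_2\le\|(\nabla R-\nabla F)\mathbf 1_U\|_2$. Together with (14) and (F5), this proves (1). ∎

## 6. Proof of Theorem 3

By (2), (13) and (15), we may replace $\mu$ by $\tilde\mu$. So we work in the setting of Theorem 1, with $\delta\to0$ and $\beta+\delta=o(\sigma)$, where now $\beta=\beta(R)$. Theorem 1(a) gives $\mathrm{TV}(\mu,\gamma)\sim\Psi(\sigma)$.

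Suppose that along a subsequence there are Gaussians $G=N(m,\Sigma)$ with
$$\mathrm{TV}(\mu,G)\le(1-\tau)\Psi(\sigma)\tag{16}$$
for a fixed $\tau>0$. We show that a smoothed likelihood ratio test of $\mu$ against $\gamma$ works equally well against $G$.

Put $\Lambda=\Sigma^{1/2}-I$ and $Z'=Z+m+\Lambda Z\sim G$. Let $D^2=|m|^2+\|\Lambda\|_F^2=W_2^2(G,\gamma)$.

**Step 1: $R(Z')$ is close to $R(Z)$.** Let $F(x)=\nabla R(x)\cdot(m+\Lambda x)$. Gaussian integration by parts and (F5) give
$$|E_\gamma F|=|m\cdot E_\gamma\nabla R+\langle\Lambda,E_\gamma\nabla^2R\rangle|\le\sqrt2\,\beta D .$$
The Poincaré inequality, applied to each coordinate of $\Lambda\nabla R$, gives $\|\Lambda\nabla R\|_2\le(\beta+\delta)\|\Lambda\|_F$. Since $\nabla F=\nabla^2R\,(m+\Lambda x)+\Lambda\nabla R$, it follows that $\sigma(F)\le(\beta+2\delta)D$. By Taylor's formula,
$$E|R(Z')-R(Z)|\le\Delta:=3(\beta+\delta)D+\delta D^2/2 .$$

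For $h>0$, use the test function $g=\min\{1,(\log f)_+/h\}$. Then $|E_Gg-E_\gamma g|\le\Delta/h$, and
$$E_\mu g-E_\gamma g\ge\mathrm{TV}(\mu,\gamma)-E_\mu\big[(1-1/f)\mathbf 1_{\{0<\log f<h\}}\big].$$
Hence
$$\mathrm{TV}(\mu,G)\ge\mathrm{TV}(\mu,\gamma)-\min\{h,\ \mu(\log f<h)\}-\Delta/h.\tag{17}$$

**Step 2: a bound on $D$.** By (16), the normalised minimum $\nu$ of $\mu$ and $G$ satisfies $\nu\le\mu/\tau$ and $\nu\le G/\tau$. Fix a unit vector $v$. Under $\nu$, the variable $v\cdot x$ has variance at most $2/\tau$, and its density is at most $\tau^{-1}(2\pi v^{\mathsf T}\Sigma v)^{-1/2}$. A density bounded by $M$ has variance at least $1/(12M^2)$. Therefore $\|\Sigma\|\le C_\tau$.

Both $\mathrm{KL}(\nu\|\mu)$ and $\mathrm{KL}(\nu\|G)$ are at most $\log(1/\tau)$. Talagrand's inequality for $\mu$ and for $G$ gives $W_2(\mu,G)\le C_\tau$. Hence $D\le2\sigma+C_\tau$.

**Step 3: conclusion.** Pass to a further subsequence on which $\sigma$ converges in $[0,\infty]$.

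- If $\sigma\to\infty$, then $\Delta=o(\sigma^2)$. Take $h=\sigma^2/10$. By (10) and Chebyshev's inequality, both error terms in (17) tend to 0.
- If $\sigma$ has a finite positive limit, then $\Delta\to0$. Optimising over $h$ makes the error in (17) at most $2\sqrt\Delta\to0$.
- If $\sigma\to0$, then $\mathrm{TV}(G,\gamma)\le2\sigma$, so $D\le C\sigma$ by (F4). Thus $\Delta=o(\sigma^2)$, and the error is at most $2\sqrt\Delta=o(\sigma)$.

In each case $\mathrm{TV}(\mu,G)\ge(1-o(1))\Psi(\sigma)$, which contradicts (16). ∎

## 7. Proof of Theorem 4

In this section constants may depend on $\kappa$ and $\lambda$. Put
$$\eta=\sqrt{d/n},\qquad\omega=d^{3/2}/n+\eta,\qquad J=\alpha(I-ee^{\mathsf T})+\alpha'ee^{\mathsf T}.$$
Every derivative of $b$ is bounded. Let $\mathbf X$ be the design matrix, and let $\mathbf X_I$ consist of its rows indexed by $I$.

We work on the following event, whose probability tends to one:
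$$\|\mathbf X_I\|^2\le C\big(d+|I|\log(3n/|I|)\big)\quad\text{for all nonempty }I,\tag{18}$$
$$\max_i\big||x_i|^2/d-1\big|=o(1),\qquad\max_i(x_i\cdot e)^2=o(d),\tag{19}$$
$$\|\nabla^2V(\theta^*)/n-J\|\le C\eta,\qquad|\nabla V(\theta^*)|\le Cn\eta.\tag{20}$$
Here (18) is a union bound over the Gaussian matrix estimate $P(\|\mathbf X_I\|>\sqrt d+\sqrt{|I|}+t)\le e^{-t^2/2}$, with $t^2=2d+4|I|\log(3n/|I|)$. In particular $\|\mathbf X\|\le C\sqrt n$. The bounds (19) use $d\gg\log n$. The bounds (20) are the standard estimates for the sample second moment and sample mean of sub-Gaussian vectors; see [19].

### 7.1 Stability of the Hessian

**Lemma 6.** For all $\theta$, $\ \|\nabla^2V(\theta)/n-J\|\le C(\eta+|\theta-\theta^*|)$.

*Proof.* For a unit vector $u$, let $I(u)$ index the $d$ largest values of $|x_i\cdot u|$. By (18), for $j>d$ the square of the $j$-th largest value is at most $C\log(3n/j)$. Thus $\sum_{i\notin I(u)}|x_i\cdot u|^3\le Cn$.

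Let $v=(\theta-\theta^*)/|\theta-\theta^*|$, and consider
$$\sum_i|b''(x_i\cdot\theta)-b''(x_i\cdot\theta^*)|\,(x_i\cdot u)^2 .$$
By (18), the indices in $I(u)\cup I(v)$ contribute at most $Cd\log(3n/d)\le Cn\eta$. The other indices contribute at most $C|\theta-\theta^*|\sum|x_i\cdot v|(x_i\cdot u)^2$, which is at most $Cn|\theta-\theta^*|$ by Hölder's inequality. Now use (20). ∎

So the convex function $V$ is $cn$-strongly convex on a ball of fixed radius about $\theta^*$. With (20), this shows that $\hat\theta$ exists, that $|\hat\theta-\theta^*|\le C\eta$, and that
$$V_0(v):=V(\hat\theta+v)-V(\hat\theta)\ge cn\min(|v|^2,|v|).\tag{21}$$

Call $N(\theta_0,K^{-2})$ *admissible* if $|\theta_0-\theta^*|+\|K^2/n-J\|\le C\eta$. By Lemma 6, $G_{\rm L}$ is admissible. For every admissible Gaussian,
$$\|\nabla^2R(z)\|\le C(\eta+|z|/\sqrt n).\tag{22}$$

Convexity gives $V_0(v/2)\le V_0(v)/2$, so $\int e^{-V_0/2}\le2^d\int e^{-V_0}$. Hence the posterior probability of $\{V_0>t\}$ is at most $2^de^{-t/2}$. By (21),
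$$\mu(|z|>s)\le e^{-cs\sqrt d}\qquad\text{for }s\ge C\sqrt d .$$
Thus H($C\eta,\sqrt d$) holds, with $A$ the centred ball of radius $C\sqrt d$.

Also $|\nabla R(0)|\le C\sqrt d$, and $\|\nabla^2R\|\le C$ everywhere, so $\|R-E_\gamma R\|_4\le Cd$. By (2) and (14), the quantities $\varepsilon$, $\mu(U^c)$, $W_2(\mu,\mu_U)$ and $\sigma(R-R^U)$ are all $O(e^{-cd})$. This is smaller than every negative power of $n$. To apply Theorems 2 and 3, it therefore suffices to compute the Hermite components of $R$ itself.

The Gaussian $G_{\rm V}$ is also admissible. It exists and is unique, because $EV(\theta_0+\Sigma^{1/2}Z)-\log\det\Sigma^{1/2}$ is strictly convex in $(\theta_0,\Sigma^{1/2})$ and coercive by (21). Its stationarity equations, as in [6], are
$$E_{G_{\rm V}}\nabla V=0,\qquad E_{G_{\rm V}}\nabla^2V=\Sigma^{-1}.\tag{23}$$
By convexity and integration by parts,
$$E_{G_{\rm V}}[V-V(\hat\theta)]\le E_{G_{\rm V}}[\nabla V\cdot(\theta-\hat\theta)]=d .$$
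By (21) and the inequality $|v|\le\eta+\min(|v|^2,|v|)/\eta$, we get $E_{G_{\rm V}}|\theta-\hat\theta|\le C\eta$. Averaging Lemma 6 over $G_{\rm V}$ now proves admissibility. Equations (23) say exactly that $R_1=R_2=0$ for this standardisation.

### 7.2 Components of degree at least three

**Lemma 7.** Let $\mathcal Tq=\sum_iq_ix_i^{\otimes3}$. Uniformly in $q\in\mathbb R^n$,
$$\|\mathcal Tq\|_F^2\le O_P(d^3+nd)\,|q|^2 .$$
If $d^2/n\to\infty$, then $\|\mathcal Tq\|_F^2=(1+o_P(1))\,d^3|q|^2$, uniformly in $q$.

The uniformity matters, because our coefficients $q$ will depend on the data.

*Proof.* Write $x^{\otimes3}=h(x)+l(x)$, where $l(x)_{abc}=x_a\mathbf 1_{b=c}+x_b\mathbf 1_{a=c}+x_c\mathbf 1_{a=b}$. Then $h$ is the third Hermite tensor. The map $l$ is linear, with $\|l(x)\|_F\le3\sqrt d\,|x|$. Hence
$$\Big\|\sum_iq_i\,l(x_i)\Big\|_F\le C\sqrt{nd}\,|q|,$$
and by (19), $\|h(x_i)\|_F^2=(1+o(1))d^3$ uniformly in $i$.

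Let $\Omega$ be the off-diagonal part of the Gram matrix of the $h(x_i)$. By (F5), the covariance operator $\mathcal C$ of $h(Z)$ satisfies $\mathcal C\preceq6I$, on a space of dimension $d^3$. Conditioning on $x_2$ and using (F5) again, $E\Omega_{12}^4\le CE\|h(x_2)\|_F^4\le Cd^6$.

Expand $E\operatorname{tr}\Omega^4$. Each term with four distinct indices equals $\operatorname{tr}\mathcal C^4\le Cd^3$. There are at most $2n^3$ other nonzero terms, and each is at most $Cd^6$ by Hölder's inequality. Therefore
$$\|\Omega\|=O_P(nd^{3/4}+n^{3/4}d^{3/2}).$$
This is always $O_P(nd+d^3)$, and it is $o_P(d^3)$ when $d^2/n\to\infty$. Both claims follow. ∎

Fix an admissible Gaussian and put $a_i=K^{-1}x_i$. Then $|a_i|\le C\eta$, and the matrix with rows $a_i$ has norm at most $C$. Hence, for all $q\in\mathbb R^n$,
$$\Big|\sum_iq_ia_i\Big|\le C|q|,\qquad\Big\|\sum_iq_ia_ia_i^{\mathsf T}\Big\|_F\le C\eta|q|.\tag{24}$$

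We have $\nabla^3R(z)=(K^{-1})^{\otimes3}\mathcal Tq(z)$, where $q_i(z)=b'''(x_i\cdot\theta_0+a_i\cdot z)$. Each $q_i$ is bounded, and $\operatorname{Var}_\gamma q_i\le C\eta^2$. By (F5) and Lemma 7,
$$\begin{aligned}\sum_{k\ge3}\|R_k\|_2^2&\le E_\gamma\|\nabla^3R\|_F^2=O_P(\omega^2),\\ \sum_{k\ge4}\|R_k\|_2^2&\le E_\gamma\|\nabla^3R-E_\gamma\nabla^3R\|_F^2=O_P(\eta^2\omega^2).\end{aligned}\tag{25}$$

Now suppose $d^2/n\to\infty$. Put $\bar q=E_\gamma q$ and $T_0=\mathcal T\bar q$. We have
$$\sum_i\big(\bar q_i-b'''(x_i\cdot\theta^*)\big)^2\le C|\mathbf X(\theta_0-\theta^*)|^2+C\sum_i|a_i|^2\le Cd=o(n).$$
By the law of large numbers and Lemma 7, $\|T_0\|_F^2\sim nd^3E[b'''(\kappa\xi)^2]$. The contraction of $T_0$ with $e$ is negligible:
$$\|T_0[e]\|_F\le C\|\mathbf X\|\,\max_i|x_i|\;|\mathbf Xe|\le Cn\sqrt d=o(\sqrt{nd^3}).$$
In operator norm, $\sqrt nK^{-1}=\alpha^{-1/2}I+O(1)\,ee^{\mathsf T}+O(\eta)$. It follows that
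$$\|R_3\|_2^2=\tfrac16\|(K^{-1})^{\otimes3}T_0\|_F^2\sim\frac{\|T_0\|_F^2}{6\alpha^3n^3}\sim c_3^2\,\frac{d^3}{n^2}.\tag{26}$$

For $G_{\rm V}$ we have $R_1=R_2=0$. So (25) and Theorem 2 prove part (b) for $G_{\rm V}$.

When $d^2/n\to\infty$, (25) and (26) give $\sigma\sim\sqrt3\,w\sim c_3d^{3/2}/n$. Moreover $\delta/\sigma=O_P(\sqrt n/d)\to0$. Theorems 2 and 3, applied along subsequences on which these convergences hold almost surely, prove part (c).

### 7.3 The Laplace approximation and its translate

Let $R$ correspond to $G_{\rm L}$, and put
$$t_i=x_i\cdot\hat\theta,\qquad m=-\tfrac12\sum_ib'''(t_i)|a_i|^2a_i .$$
By (24), $|m|\le Cd/\sqrt n$. Since $\theta_1=\hat\theta+K^{-1}m$, the Gaussian $G_{\rm S}$ is admissible. We have
$$\nabla R(z)=\sum_i\big\{b'(t_i+a_i\cdot z)-b'(t_i)-b''(t_i)\,a_i\cdot z\big\}\,a_i .$$
Taylor's formula shows that the $i$-th coefficient has Gaussian mean $\frac12b'''(t_i)|a_i|^2+O(\eta^4)$. It also gives $Eb''(t_i+a_i\cdot(v+Z))-b''(t_i)=O(|a_i\cdot v|+\eta^2)$. By (24),
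$$|E\nabla R(Z)+m|\le C\sqrt n\,\eta^4\le C\omega,\tag{27}$$
$$\|E\nabla^2R(v+Z)\|_F\le C\eta\big(|v|+\sqrt n\,\eta^2\big)\le C\omega\qquad\text{for }v\in\{0,m\}.\tag{28}$$

For $G_{\rm S}$, the function $R$ is replaced by $R(m+z)+m\cdot z$, up to a constant. By (22),
$$|E\nabla R(m+Z)-E\nabla R(Z)|\le C\eta|m|\le C\omega .$$
So its first two Hermite components are $O(\omega)$, by (27) and (28). With (25) and Theorem 2, this proves part (b) for $G_{\rm S}$.

For $G_{\rm L}$, (25), (27) and (28) show that both $\sigma$ and $w$ equal $|m|+O_P(\omega)$, and $\omega=o(d/\sqrt n)$. By (19), $|a_i|^2=(1+o(1))\,d/(n\alpha)$ uniformly in $i$. Also $\sum_i(b'''(t_i)-b'''(x_i\cdot\theta^*))^2\le Cd$. Hence (24) gives
$$m=-\frac d{2\alpha}K^{-1}\,\frac1n\sum_ib'''(x_i\cdot\theta^*)\,x_i+o(d/\sqrt n).$$
The average here equals $E[\xi b'''(\kappa\xi)]\,e+O_P(\eta)$. Therefore $|m|\sim c_1d/\sqrt n$. Finally, $\eta\to0$ and $\eta\sqrt{\log(1/\eta)}=o(d/\sqrt n)$, so Theorem 2 proves part (a). ∎

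## 8. Proof of Theorem 5

Put $p_j=\pi_j/N$. Up to an isometry, $\mu$ is the measure $\propto e^{-V}$ on the hyperplane $\{x\in\mathbb R^k:\sum\sqrt{\pi_j}x_j=0\}$, where
$$V(x)=N\log\sum_jp_je^{y_j},\qquad y_j=x_j/\sqrt{\pi_j}.$$
Let $\mathsf P$ be the orthogonal projection onto this hyperplane. Its entries are $\mathsf P_{ij}=\mathbf 1_{i=j}-\sqrt{p_ip_j}$.

**Checking Hypothesis H.** For a large constant $C_0$, take
$$r=C_0\sqrt{\log(k\pi_*)},\qquad u=r/\sqrt{\pi_*},\qquad A=\{|y|_\infty\le u\}.$$
Then $U\subset\{|y|_\infty\le2u\}$. The assumption on $\pi_*$ makes $u$ smaller than any prescribed absolute constant. For $v$ in the hyperplane,
$$\nabla^2V(x)[v,v]=\min_{a\in\mathbb R}\ N\sum_jq_j\big(v_j/\sqrt{\pi_j}-a\big)^2,\qquad q_j=\frac{p_je^{y_j}}{\sum_ip_ie^{y_i}}.$$
At $x=0$ this equals $|v|^2$. On $U$ we have $e^{-4u}\le q_j/p_j\le e^{4u}$, so $\|\nabla^2R\|\le Cu$ there.

Under $\mu$ we can write $y_j=L_j-\sum_ip_iL_i$, where the variables $\pi_je^{L_j}$ are independent Gamma$(\pi_j)$. Chernoff's bound gives $P(|L_j|>t)\le2e^{-c\pi_j\min(t,t^2)}$. Under $\gamma$, each $x_j$ is centred normal with variance at most 1. So for $C_0$ large, $\mu(A^c)$, $\gamma(A^c)$ and $\varepsilon$ are all at most $(k\pi_*)^{-10}$, and H($Cu,r$) holds.

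Moreover $|x|^2\le\sum\pi_jL_j^2$, so $E_\mu|x|^4\le Ck^2$. The errors in (2) are therefore $O((k\pi_*)^{-2})$.

**The cubic term.** Let $F(x)=\frac16\sum_jx_j^3/\sqrt{\pi_j}$. On $U$,
$$\nabla V=\frac{\mathsf P\big(\sqrt{\pi_j}(e^{y_j}-1)\big)_j}{1+s},\qquad0\le s=\sum_jp_j(e^{y_j}-1-y_j)\le|x|^2/N .$$
Expanding the exponential gives
$$|\nabla R-\nabla F|\le C|x|^3/N+C\Big(\sum_jx_j^6/\pi_j^2\Big)^{1/2}.$$
By Jensen's inequality, $k^3/N^2\le\sum\pi_j^{-2}\le S/\pi_*$. Hence $\|(\nabla R-\nabla F)\mathbf 1_U\|_2^2\le CS/\pi_*$.

For the tensor $T$ of $F$ and its trace $t$, direct computation gives
$$\|T\|_F^2=\sum_{i,j}\frac{\mathsf P_{ij}^3}{\sqrt{\pi_i\pi_j}}=S-\frac{3k-2}N,\qquad|t|^2=\big|\mathsf P(\pi_j^{-1/2})_j\big|^2=S-\frac{k^2}N .$$
By (3), $\sigma(F)=\sigma_0$ and $w(F)=w_0$. Both are comparable to $\sqrt S$, because $S\ge k^2/N$ and $k\ge3$. By (1),
$$\sigma(R^U-F)\le C\sigma_0/\sqrt{\pi_*}.$$

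Theorem 2 now gives the two inequalities, using for the second that $x\Psi'(x)$ is bounded. In the stated asymptotic regime, $u\to0$ and $u\sqrt{\log(1/u)}=o(\sqrt S)$. So Theorem 2 also gives $W_1\sim W_2\sim w_0$. If all $\pi_j$ are equal, then $t=0$, so $\beta(R^U)=o(\sigma_0)$ and $\sigma_0\sim k/\sqrt{6N}$. Theorem 3 gives the last claim. ∎

## References

1. A. Fischer, R. E. Gaunt, G. Reinert, Y. Swan. Normal approximation for the posterior in exponential families. arXiv:2209.08806.
2. M. J. Kasprzak, R. Giordano, T. Broderick. How good is your Laplace approximation of the Bayesian posterior? *J. Mach. Learn. Res.* 26 (2025).
3. A. Katsevich. Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
4. A. Katsevich, V. Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.
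5. A. Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262. See also arXiv:2305.17604.
6. A. Katsevich, P. Rigollet. On the approximation accuracy of Gaussian variational inference. arXiv:2301.02168.
7. Alexander Katsevich, Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
8. A. Peiretti, M. J. Kasprzak. High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017.
9. G. P. Dehaene. A deterministic and computable Bernstein–von Mises theorem. arXiv:1904.02505.
10. M. K. Pitt. Autoregressive proposals based upon Laplace approximations. arXiv:2612.17215.
11. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
12. L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* 214 (2000). For the form used here, see also S. Chewi, A.-A. Pooladian, An entropic generalization of Caffarelli's contraction theorem via covariance inequalities, *C. R. Math.* 361 (2023).
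13. J. C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. *J. Differential Geom.* 8 (1973). See also D. Azagra, E. Le Gruyer, C. Mudarra, *J. Funct. Anal.* 274 (2018).
14. L. Devroye, A. Mehrabian, T. Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693. For unequal means, see J. Arbas, H. Ashtiani, C. Liaw, Polynomial time and private learning of unbounded Gaussian mixture models, ICML 2023.
15. J. Lehec. Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).
16. D. Mikulincer, Y. Shenfeld. The Brownian transport map. *Probab. Theory Related Fields* 190 (2024).
17. S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143 (2009).
18. R. Eldan, D. Mikulincer, A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* 48 (2020).
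19. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
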